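\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vin}{V_{\rm in}}
\newcommand{\Vout}{V_{\rm out}}

\title{Frustration and Fluctuations without Gauge Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy difference between two boundary conditions of a spin glass
is known to have variance at most proportional to the surface area, provided
the couplings are symmetric and the boundary conditions are gauge-related.
We show that both hypotheses can be dropped together. The bound holds in
every dimension $d\ge2$, at every temperature, and for arbitrary weights on
the boundary spins. It covers all symmetric unimodal coupling densities that
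meet a mild regularity condition, and all small smooth perturbations,
symmetric or not, of those with bounded support. We also prove a matching
lower bound. It follows that the coupling free energy of two blocks
fluctuates as the square root of their contact area, as Anderson conjectured,
and is asymptotically Gaussian for flat blocks. For periodic and antiperiodic
conditions we allow a much larger bias.
\end{abstract}

\section{Boundary Conditions and Spin Glass Theory}
\label{sec:intro}

In 1978 Anderson proposed that frustration be recognized by the way two
pieces of a material respond to being joined~\cite{Anderson78}. Their
coupling energy should fluctuate like the square root of the area of contact.
A related idea underlies the scaling theory of Fisher and Huse~\cite{FH86},
who argued that changing the boundary conditions on a box of side $L$
produces free energy fluctuations of order at most $L^{(d-1)/2}$.

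That bound was proved by Aizenman and Fisher and by Newman and Stein; the
argument and its history are given in Stein's review~\cite{Stein14}. The
proof rests on an exact cancellation. One boundary condition must be
obtainable from the other by reversing some couplings, and the reversal must
preserve the distribution of the disorder. It therefore says nothing about
free versus fixed conditions, and it fails for any pair once the couplings
have the slightest ferromagnetic bias.

These restrictions have had a cost. Arguin, Newman, Stein and
Wehr~\cite{ANSW14} showed that free energy differences between certain
incongruent states have variance proportional to the volume. Their states are
not gauge-related, so they could reach a contradiction only in two
dimensions, by other means. More recently Wang, Zhu and Chueng~\cite{WZC26}
studied free versus fixed conditions. They obtained a variance of surface
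order at high temperature, but only a volume bound in general.

A new tool appeared in 2026 for centered Gaussian couplings. Conditioned on a
configuration drawn from the Gibbs measure, such couplings have a strongly
log-concave law. This leads to concavity of the mean of $\log Z$ in the
coupling variances; see Pei's theorem, as presented in~\cite{Power26}, and
the related arguments of~\cite{CHI26,BM26}. For centered Gaussian couplings
the surface bound is a short step from this idea, and I claim no novelty for
that case. The tool does not apply as it stands to other laws. A unimodal
density need not be log-concave, and a bias destroys the gauge invariance
that makes all spin configurations equivalent.

The main result here, Theorem~\ref{thm:main}, overcomes both obstacles and
gives bounds of surface order from above and below.
Section~\ref{sec:consequences} applies it to Anderson's two blocks and to the
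states of~\cite{ANSW14}. Section~\ref{sec:bias} treats the
periodic--antiperiodic pair under a stronger bias, and then says what remains
open.

\section{Frustration and the Coupling Distribution}
\label{sec:model}

We work with the Edwards--Anderson Hamiltonian~\cite{EA75} in zero field,
\begin{equation}
\label{eq:EA}
{\cal H}=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y ,
\end{equation}
in dimension $d\ge2$. The couplings are independent, with a common density
$w$. Call $w$ \emph{admissible} if $w\propto e^{b}w_0$, where $w_0$ and $b$
satisfy the following conditions.

\begin{itemize}
\item[(A)] The function $w_0$ is an even probability density of finite
variance, nonincreasing on $(0,\infty)$. For some $c_0>0$ and almost every
$x>0$,
\begin{equation}
\label{eq:regular}
x\,w_0(x)\ge c_0\min\Big\{\int_0^xw_0,\ \int_x^\infty w_0\Big\}.
\end{equation}
\item[(B)] Either $b\equiv0$, or $w_0$ vanishes outside some $[-a,a]$ and
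$b\in C^2[-a,a]$ satisfies
\begin{equation}
\label{eq:small}
b(0)=0,\qquad a|b'|\le\epsilon,\qquad a^2|b''|\le\epsilon,\qquad
\epsilon:=\frac1{8d}.
\end{equation}
\end{itemize}

Condition~(\ref{eq:regular}) is mild. It holds near zero whenever $w_0$ is
bounded. It holds in the tail if the support is bounded, or if
$x^{1+\delta}w_0(x)$ is eventually nonincreasing for some $\delta>0$. So the
uniform, Gaussian, Laplace, stretched exponential and finite-variance Student
laws are all admissible.

Condition (B) permits a bias. One example is the density proportional to
$e^{mx}$ on $[-1,1]$, with $|m|\le1/(8d)$. Another is a unit Gaussian of mean
$J_0$ conditioned on $[-a,a]$, with $a|J_0|\le1/(8d)$. The permitted bias
depends on neither the temperature nor the size of the system.

It is convenient to treat all boundary conditions at once. Take a finite graph
without loops, and divide its sites into $\Vin$ and $\Vout$. Each site of
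$\Vin$ is to meet at most $2d$ bonds. Let $B$ be any set of bonds that
includes all those touching $\Vout$. Write a configuration as
$\sigma=(\xi,\tau)$, with $\xi$ on $\Vin$ and $\tau$ on $\Vout$. For a bond
$e=\langle x,y\rangle$ put $\sigma_e=\eta_e\sigma_x\sigma_y$, where the signs
$\eta_e=\pm1$ are fixed. Finally let $\mu(\tau)\ge0$ be any weight, not
identically zero, that does not depend on the couplings. Define
\begin{equation}
\label{eq:F}
F=-\frac1\beta\log\sum_{\xi,\tau}\mu(\tau)\,e^{\beta\sum_eJ_e\sigma_e},\qquad
F^0=-\frac1\beta\log\sum_{\xi}e^{\beta\sum_{e\notin B}J_e\sigma_e},\qquad
\Delta=F-F^0 .
\end{equation}
At $\beta=\infty$ these are understood as limits, that is, as ground state
energies.

For periodic or antiperiodic conditions on a box, $\Vout$ is empty and $B$
consists of the bonds that wrap around. For fixed conditions, $\Vout$ is the
outer boundary, $\mu$ is a point mass, and $B$ consists of the boundary
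bonds. In each case $F^0$ is the free energy with free boundary conditions. A
general $\mu$ describes contact with any other material.

\section{Interface Free Energy Fluctuations}
\label{sec:main}

We can now state the result. Here $\|\cdot\|_p$ is the $L^p$ norm over all of
the couplings.

\begin{theorem}
\label{thm:main}
Let $w$ be admissible.
\begin{itemize}
\item[(i)] If $2\le p<\infty$ and $\E|J_e|^p<\infty$, there is a constant
$C=C(w,p)$ such that, for all $0<\beta\le\infty$,
\[
\|\Delta-\E\Delta\|_p\le C\,|B|^{1/2}.
\]
\item[(ii)] Suppose every bond of $B$ has an end in $\Vin$. For each
$\beta_0>0$ there is a constant $c=c(w,d,\beta_0)>0$ such that
$\Var(\Delta)\ge c|B|$ for all $\beta_0\le\beta\le\infty$.
\end{itemize}
The constants do not depend on the graph, the signs $\eta$, or the weight
$\mu$.
\end{theorem}

In physical terms, the random part of the free energy of a sample is fixed,
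up to the square root of its surface area, no matter what surrounds it. By
the triangle inequality, the free energy difference between any two of the
above boundary conditions on a box of side $L$ has variance at most
${\rm const.}\times L^{d-1}$.

The proof of (i) has three steps. We first reveal a random upper bound on
each $|J_e|$, and show that the energy of the bonds in $B$ is then
concentrated. Next we switch those bonds off. Last, we show that the revealed
information carries only a bounded share of the fluctuations. On a fixed
graph $F$ and $F^0$ converge uniformly in $J$ as $\beta\to\infty$, so we may
take $\beta<\infty$ throughout.

\subsection{The Energy of the Boundary Bonds}
\label{subsec:energy}

By Khinchine's representation of unimodal laws, $w_0$ is a mixture of uniform
densities on intervals $[-R,R]$, with $R>0$ random. Multiply the resulting
joint law of $(R,J)$ by $e^{b(J)}$ and normalize. Then $J$ has density $w$,
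and given $R$ it has density proportional to $e^b$ on $[-R,R]$. If
$b\equiv0$ then $\E R^p=(p+1)\E|J|^p$, and otherwise $R\le a$. Take an
independent copy $(R_e,J_e)$ of this pair for every bond. In this subsection
and the next, all the $R_e$ are held fixed.

Let $s\in[0,1]$. Put $s_e=s$ for $e\in B$, and $s_e=1$ otherwise. From now on
$\tau$ ranges over the support of $\mu$. For a real function $\lambda$ on
that support, set
\[
Z_{s,\lambda}(J)=\sum_{\xi,\tau}
\exp\Big(\lambda(\tau)+\beta\sum_es_eJ_e\sigma_e\Big).
\]
Let $\E_{s,\lambda}$ denote the expectation obtained by drawing $J$ given
$R$, and then drawing $\sigma$ from this Gibbs measure. The quantity of
interest is
\[
g=\sum_{e\in B}J_e\sigma_e .
\]

\begin{lemma}
\label{lem:energy}
There is a constant $C_p$, depending only on $p$, such that for all
$s,\lambda,\tau$,
\[
\E_{s,\lambda}\Big[\big|g-\E_{s,\lambda}[g\,|\,\tau]\big|^p\,\Big|\,\tau\Big]^{1/p}
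\le C_p\Big(\sum_{e\in B}R_e^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Factor $\sigma_e=\tau_e\xi_e$. Here $\xi_e$ is the product of the spins at
the ends of $e$ that lie in $\Vin$, and $\tau_e$ contains $\eta_e$ and the
remaining spins. As in Nishimori's gauge method~\cite{Nishimori81}, pass to
the variables $K_e=J_e\sigma_e$. Relabeling the inner spins shows that
$Z_{s,\lambda}(J)=Z_{s,\lambda}\big((\tau_eK_e)_e\big)$, whatever $\xi$ may
be. Summing over $\xi$, we find that the density of $K$ given $\tau$ is
proportional to $e^{-U(K)}Q(K)$ on $\prod_e[-R_e,R_e]$, where
\begin{align*}
U(K)&=\log\sum_{\xi',\tau'}\exp\Big(\lambda(\tau')-\lambda(\tau)
 +\beta\sum_es_eK_e(\tau_e\tau'_e\xi'_e-1)\Big),\\
Q(K)&=\sum_\xi\exp\Big(\sum_eb(\tau_e\xi_eK_e)\Big).
\end{align*}
The function $U$ is convex. It is also \emph{nonincreasing} in each $K_e$,
because $\tau_e\tau'_e\xi'_e\le1$. All dependence on the temperature is in
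$U$, and all dependence on the bias is in $Q$.

Monotonicity lets us gain curvature by a change of variables. Let $\Phi$ be
the standard normal distribution function, and put
\[
K_e=R_e\kappa(\theta_e),\qquad \kappa(t)=4\Phi(t)-3,\qquad \theta_e>0 .
\]
The map $\kappa$ is an increasing concave bijection from $(0,\infty)$ to
$(-1,1)$, with $\kappa'^2\le8/\pi$ and $|\kappa''|\le1$. The Jacobian is
proportional to $e^{-|\theta|^2/2}$, so $\theta$ has density proportional to
\begin{equation}
\label{eq:theta}
\exp\big(-\tfrac12|\theta|^2-U+\log Q\big).
\end{equation}
A convex nonincreasing function of concave functions is convex. Hence $U$ is
still convex as a function of $\theta$.

We next show that the Hessian of $\log Q$ in $\theta$ is at most $\frac12I$.
This is trivial if $b\equiv0$. Otherwise $Q$ is, up to a factor independent
of $\xi$, the partition function of an auxiliary Ising model on $\Vin$. The
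bond $e$ supplies a coupling, or a field, equal to
$\frac12[b(\tau_eK_e)-b(-\tau_eK_e)]$. This is at most $\epsilon$ in absolute
value. The Dobrushin matrix of the auxiliary model is therefore bounded
entrywise by the symmetric matrix $\mathsf{c}$, where $\mathsf{c}_{xy}$ is
$\epsilon$ times the number of bonds from $x$ to $y$. The row sums of
$\mathsf{c}$ are at most $2d\epsilon=\frac14$, so those of
$D=\sum_{k\ge0}\mathsf{c}^k$ are at most $\frac43$.

F\"ollmer's covariance estimate~\cite[Proposition 8.34]{Georgii} states that
under Dobrushin's condition
\[
|\Cov(f,h)|\le\tfrac14\sum_{x,y}\delta_x(f)D_{xy}\delta_y(h),
\]
where $\delta_x$ is the largest change under a flip at $x$. For the auxiliary
model this gives
\begin{equation}
\label{eq:rows}
\sum_{e'}|\Cov_Q(\xi_e,\xi_{e'})|\le2\cdot\tfrac43\cdot2d=\tfrac{16}3d .
\end{equation}

Now let $h_e=b(\tau_e\xi_eR_e\kappa(\theta_e))$. Because $\xi_e=\pm1$, we can
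write $\partial h_e/\partial\theta_e=\alpha_e+\gamma_e\xi_e$ with
coefficients independent of $\xi$. By~(\ref{eq:small}) and $R_e\le a$, we
have $\gamma_e^2\le8\epsilon^2/\pi$ and
$|\partial^2h_e/\partial\theta_e^2|\le4\epsilon$. Differentiating twice,
\[
\frac{\partial^2\log Q}{\partial\theta_e\partial\theta_{e'}}
=\gamma_e\gamma_{e'}\Cov_Q(\xi_e,\xi_{e'})
+\delta_{ee'}\Big\langle\frac{\partial^2h_e}{\partial\theta_e^2}\Big\rangle_Q .
\]
By~(\ref{eq:rows}), this symmetric matrix has norm at most
$14d\epsilon^2+4\epsilon=23/(32d)<\frac12$.

Thus~(\ref{eq:theta}) is a density on a convex open set, and its negative
logarithm has Hessian at least $\frac12I$. Under such a law, an
$\ell$-Lipschitz function deviates from its mean by more than $t$ with
probability at most $2e^{-t^2/(4\ell^2)}$. This follows from the logarithmic
Sobolev inequality of~\cite{BL00} and Herbst's argument~\cite{Ledoux}. The
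function $g=\sum_{e\in B}R_e\kappa(\theta_e)$ is Lipschitz with
$\ell^2=(8/\pi)\sum_{e\in B}R_e^2$. Integrating the tail proves the lemma.
\end{proof}

\subsection{Removing the Boundary}
\label{subsec:flow}

The obvious next step is to lower $s$ from $1$ to $0$. But
Lemma~\ref{lem:energy} controls $g$ only given $\tau$, and the outside
material might undergo a sharp transition along the way. The remedy is to
change its weight as we go. This costs nothing at the end, when the outside
is decoupled. Moving points and their weights together is a device familiar
from the stability theory of optimal transport; see, for
example,~\cite{Ruan26}, and~\cite{Delalande21} for the role of log-concavity
there.

Let $\lambda_s$ solve
\[
\frac{d\lambda_s(\tau)}{ds}=-\beta\,\E_{s,\lambda_s}[g\,|\,\tau],\qquad
\lambda_1=\log\mu .
\]
This is a finite system of equations. Its right side is smooth in
$(s,\lambda)$ and bounded by $\beta\sum_{e\in B}R_e$, so the solution exists
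on all of $[0,1]$. It depends on $R$ but not on $J$. Writing
$\langle\cdot\rangle_s$ for the Gibbs average at $(s,\lambda_s)$, we have
\[
\frac1\beta\frac{d}{ds}\log Z_{s,\lambda_s}(J)
=\big\langle g-\E_{s,\lambda_s}[g\,|\,\tau]\big\rangle_s .
\]
Every bond touching $\Vout$ lies in $B$. Hence
$Z_{0,\lambda_0}=e^{-\beta F^0}\sum_\tau e^{\lambda_0(\tau)}$, and
\[
\Delta=-\frac1\beta\log\sum_\tau e^{\lambda_0(\tau)}
-\int_0^1\big\langle g-\E_{s,\lambda_s}[g\,|\,\tau]\big\rangle_s\,ds .
\]

The first term does not depend on $J$. The integrand is the conditional
expectation, given $J$, of the centered variable in Lemma~\ref{lem:energy}.
So it has mean zero and, by Jensen's inequality, obeys the same $L^p$ bound.
The law of $J$ is the same for every $s$, and Minkowski's inequality yields
\[
\E\Big[\big|\Delta-\E[\Delta|R]\big|^p\,\Big|\,R\Big]^{1/p}
\le C_p\Big(\sum_{e\in B}R_e^2\Big)^{1/2}.
\]
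Average over $R$ and use the triangle inequality in $L^{p/2}$. The result is
\begin{equation}
\label{eq:conditional}
\big\|\Delta-\E[\Delta|R]\big\|_p\le C_p\|R_e\|_p\,|B|^{1/2}.
\end{equation}

\subsection{Upper Bound}
\label{subsec:upper}

It remains to control $\E[\Delta|R]$, which depends on a whole volume of
variables. The point is that $\Delta$ is a function of $J$ alone, and no
nonconstant function of $J$ can be predicted too well from $R$. For a single
bond this is a spectral gap for the slice sampler, a subject studied
in~\cite{NRS21}. We give a direct proof of the version we need.

\begin{lemma}
\label{lem:gap}
There is a $\gamma=\gamma(w)\in(0,1)$ such that, for one bond and every
$\psi\in L^2(w)$,
\[
\E\Var\big(\psi(J)\,|\,R\big)\ge\gamma\Var\psi(J).
\]
\end{lemma}

\begin{proof}
We may assume that $\psi$ is bounded. Suppose first that $b\equiv0$. Both
sides then split into contributions from the even and odd parts of $\psi$.
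For the odd part $\E[\psi|R]=0$, and the inequality holds with constant $1$.

So let $\psi$ be even. The variable $X=|J|$ has density
$2w_0(x)=\E[R^{-1};R>x]$. Put $A(r)=r^{-1}\int_0^r\psi$, so that
$\psi(x)=A(x)+xA'(x)$ almost everywhere. Differentiating in $r$ verifies the
identity
\[
r\Var(\psi\,|\,R=r)=\int_0^r\psi^2-rA(r)^2=\int_0^r(\psi-A)^2 .
\]
Consequently
\[
{\cal E}:=\E\Var(\psi|R)=\E\big[(XA'(X))^2\big].
\]
Let $x_0$ be the median of $X$, and let $f=A-A(x_0)$. Integrate $(f^2)'$
outward from $x_0$ and apply~(\ref{eq:regular}):
\[
\E f(X)^2\le\int_0^\infty2|ff'|\min\{\Pp(X\le x),\Pp(X>x)\}\,dx
\le\frac2{c_0}\|f(X)\|_2\sqrt{\cal E}.
\]
Thus $\|f(X)\|_2\le2\sqrt{\cal E}/c_0$. Since
$\psi(X)-A(x_0)=f(X)+XA'(X)$, we obtain
$\Var\psi\le(1+2/c_0)^2{\cal E}$.

For general $b$, the joint law of $(R,J)$ is changed by a factor between
$e^{-2\epsilon}$ and $e^{2\epsilon}$. The two variances in the lemma are
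minima of $\E(\psi-h)^2$, over constants $h$ and over functions $h(R)$
respectively. So we may take $\gamma=e^{-4\epsilon}(1+2/c_0)^{-2}$.
\end{proof}

The constant in Lemma~\ref{lem:gap} does not deteriorate with the number of
bonds. This is Witsenhausen's tensorization of maximal
correlation~\cite{Witsenhausen75}. To see it, define an operator on functions
of all the couplings by
\[
T\psi=\E\big[\,\E[\psi|R]\,\big|\,J\big].
\]
It is a tensor product of one-bond operators. Each factor is self-adjoint,
positive semidefinite, and fixes constants. By the lemma, each has norm at
most $1-\gamma$ on functions of mean zero. Splitting every one-bond space
into the constants and their orthogonal complement gives
\[
\|T^k-\E\|_{L^2\to L^2}\le(1-\gamma)^k .
\]
We also have $\|T^k-\E\|_{L^\infty\to L^\infty}\le2$. By the Riesz--Thorin
theorem, the norm on $L^p$ is at most $2(1-\gamma)^{2k/p}$.

Since $|\Delta|\le{\rm const.}+\sum_{e\in B}|J_e|$, we have $\Delta\in L^p$,
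and the series
\[
\Delta-\E\Delta=\sum_{k\ge0}(T^k-\E)(\Delta-T\Delta)
\]
converges there. Moreover $\Delta-T\Delta=\E[\Delta-\E[\Delta|R]\,|\,J]$, so
its norm is bounded by~(\ref{eq:conditional}). Therefore
\[
\|\Delta-\E\Delta\|_p\le\frac{2C_p\|R_e\|_p}{1-(1-\gamma)^{2/p}}\,|B|^{1/2},
\]
which is part (i) of Theorem~\ref{thm:main}.

\subsection{Lower Bound}
\label{subsec:lower}

Because the couplings are independent,
$\Var(\Delta)\ge\sum_{e\in B}\Var\big(\E[\Delta|J_e]\big)$. We bound each
term below by a constant.

Fix $e\in B$ and an end $x\in\Vin$ of $e$. Let $S$ be the sum of $|J_{e'}|$
over the other bonds at $x$. With all other couplings fixed, write $F(t)$ for
the free energy when $J_e=t$. Define $h$ by
$\tanh\beta h=\langle\sigma_e\rangle$ at $J_e=0$. Flipping $\sigma_x$
reverses $\sigma_e$ and changes the Boltzmann weight at $J_e=0$ by a factor
of at most $e^{2\beta S}$. Hence $|h|\le S$. Since
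$e^{-\beta(F(t)-F(0))}=\cosh\beta(h+t)/\cosh\beta h$,
\[
2F(0)-F(t)-F(-t)=\frac1\beta\log\Big(1+\frac{\sinh^2\beta t}{\cosh^2\beta h}\Big)\ge0 .
\]
When $S\le t/2$, the argument of the logarithm is at least
$1+4\sinh^2(\beta t/2)\ge\cosh\beta t$. Note also that
$\beta^{-1}\log\cosh\beta t$ increases with $\beta$.

Choose $t>0$ so that $w>0$ on $(-2t,2t)$, and put $u(y)=\E[\Delta|J_e=y]$. As
$F^0$ does not involve $J_e$,
\[
2u(0)-u(t)-u(-t)\ge\delta:=
\Pp\Big(|J_e|\le\frac t{4d}\Big)^{2d}\,\frac{\log\cosh\beta_0t}{\beta_0}>0 .
\]
So $|u(0)-u(t_*)|\ge\delta/2$ for one of $t_*=\pm t$. The function $u$ is
$1$-Lipschitz. Its values on the intervals of radius $\delta/8$ about $0$ and
about $t_*$ therefore differ by at least $\delta/4$. Both intervals have
probability bounded below in terms of $w$, $d$ and $\beta_0$. Hence
$\Var u(J_e)\ge c$, and the proof of Theorem~\ref{thm:main} is complete.

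\section{Blocks and Incongruent States}
\label{sec:consequences}

\subsection{Anderson's Two Blocks}

Take two adjacent blocks with free boundaries, each of cross section
$\{1,\dots,L\}^{d-1}$ and thickness $M$. Their area of contact is
$A=L^{d-1}$. Let $E_{L,M}$ be the free energy of the joined system minus the
free energies of the separate blocks.

If the spins were frozen before contact, the square root law would concern a
sum of conditionally independent terms. Here both blocks relax completely, so
every coupling in their interiors can contribute. Relaxation also shifts the
mean, which we subtract.

\begin{theorem}
\label{thm:blocks}
Let $w$ be admissible and let $\beta_0\le\beta\le\infty$. The constants below
depend only on $w$, $d$ and $\beta_0$.
\begin{itemize}
\item[(i)] For all $L$ and $M$, $\;cA\le\Var(E_{L,M})\le CA$.
\item[(ii)] For each $M$, the limit $\lim_{L\to\infty}\Var(E_{L,M})/A$
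exists and lies in $[c,C]$.
\item[(iii)] If $\E|J_e|^3<\infty$ and $M\le L$, the $1$-Wasserstein distance
from the standardized $E_{L,M}$ to a standard Gaussian is at most
$C(M/L)^{(d-1)/(2d)}$.
\end{itemize}
\end{theorem}

Part (i) is Theorem~\ref{thm:main} with $\Vout$ empty and $B$ the bonds
between the blocks.

For the other parts, divide the cross section into cells by at most $k$ cuts
in each direction. Let $E_i$ be the coupling free energy of the $i$th pair of
columns taken by itself, and let $A_i$ be its area. The $E_i$ are
independent. The cuts remove at most $2(d-1)kML^{d-2}$ bonds. Apply
Theorem~\ref{thm:main}(i) to their removal, once for the joined blocks and
once for the separate ones. This gives
\begin{equation}
\label{eq:cells}
\Var\Big(E_{L,M}-\sum_iE_i\Big)\le C\,\frac{kM}{L}\,A .
\end{equation}

To prove (ii), use cells of a fixed side $\ell$. The incomplete cells have
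total area $o(A)$, so by Theorem~\ref{thm:main}(i) they contribute $o(A)$ to
the variance. With $v_L^2=\Var(E_{L,M})/L^{d-1}$, equation~(\ref{eq:cells})
gives $\limsup_{L\to\infty}|v_L-v_\ell|\le C\sqrt{M/\ell}$. Hence $(v_L)$ is
a Cauchy sequence.

To prove (iii), divide each direction into $k\le L$ intervals of length at
most $2L/k$. For a sum of independent centered variables of total variance
one, the Wasserstein distance to the Gaussian is at most a constant times the
sum of the third absolute moments~\cite[Chapter 4]{CGS}. By
Theorem~\ref{thm:main}, for the standardized $\sum_iE_i$ this is at most
\[
C\sum_i(A_i/A)^{3/2}\le Ck^{-(d-1)/2}.
\]
By~(\ref{eq:cells}) and part (i), the standardized $E_{L,M}$ differs from
the standardized sum by at most $C\sqrt{kM/L}$ in $L^2$. Taking
$k=\lfloor(L/M)^{1/d}\rfloor$ finishes the proof.

\subsection{Incongruent States}

We turn to the quantity studied in~\cite{ANSW14}. Fix $0<\beta<\infty$ and
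$\Lambda=[-L,L]^d$. Let ${\cal H}_\Lambda$ be the part of~(\ref{eq:EA}) with
both ends in $\Lambda$, and let $J_\Lambda$ be its couplings. For
infinite-volume Gibbs states $\Gamma$ and $\Gamma'$, put
\[
F_\Lambda=\log\frac{\Gamma(e^{\beta{\cal H}_\Lambda})}
{\Gamma'(e^{\beta{\cal H}_\Lambda})}.
\]
The two states are drawn independently, given $J$, from two metastates. By a
metastate we mean, as in~\cite[Definition 3.1]{ANSW14}, a probability measure
on the Gibbs states for $J$ that is covariant under translations and under
local changes of the couplings.

\begin{theorem}
\label{thm:metastates}
Let $w$ be admissible. For any two metastates,
\begin{equation}
\label{eq:meta}
\Var\big(\E[F_\Lambda|J_\Lambda]\big)\le C\beta^2L^{d-1}.
\end{equation}
If also $\E J_e^4<\infty$, then for almost every $J$ the two metastate
averages of $\Gamma(\sigma_x\sigma_y)$ agree on every bond.
\end{theorem}

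To see this, let $\Gamma_0$ be the state $\Gamma$ reweighted by
$e^{\beta{\cal H}_\Lambda}$, and define $\Gamma_0'$ likewise. These are Gibbs
states for the couplings with $J_\Lambda$ set to zero. By coupling
covariance, the pair $(\Gamma_0,\Gamma_0')$ is independent of
$J_\Lambda$~\cite[Lemma 5.1]{ANSW14}.

Let $\Vout$ be the sites of $\Lambda$ that have a neighbor outside, and let
$B$ be the bonds of $\Lambda$ touching them. Under $\Gamma_0$ the other spins
of $\Lambda$ are uniform and independent of those in $\Vout$. Let $\mu$ and
$\mu'$ be the marginals of $\Gamma_0$ and $\Gamma_0'$ on $\Vout$. Since
$\Gamma(e^{\beta{\cal H}_\Lambda})=1/\Gamma_0(e^{-\beta{\cal H}_\Lambda})$,
\[
F_\Lambda=\beta\,(\Delta_\mu-\Delta_{\mu'}),
\]
where the subscript indicates the weight used in~(\ref{eq:F}).
Theorem~\ref{thm:main} bounds the variance over $J_\Lambda$ uniformly in
$\mu$ and $\mu'$. Averaging over them and using Jensen's inequality
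gives~(\ref{eq:meta}).

On the other hand, suppose the two averages differ on some bond with positive
probability. This is Assumption 4.1 of~\cite{ANSW14}. For continuous
couplings with a finite fourth moment, the proof of Theorem 4.2 there
produces disjoint blocks $B_k\subset\Lambda$ with
\[
\sum_k\Var\big(\E[F_\Lambda|J_{B_k}]\big)\ge c|\Lambda| .
\]
By independence of the blocks, this sum is at most the left side
of~(\ref{eq:meta}). For large $L$ that is a contradiction, which proves the
theorem.

The upper and lower bounds thus apply to one and the same quantity. For
admissible couplings, including the biased ones, the class of incongruent
states singled out in~\cite{ANSW14} is empty in every dimension $d\ge2$.

\section{Stronger Bias}
\label{sec:bias}

For the periodic--antiperiodic pair, a simpler argument tolerates much more
asymmetry and needs no density. Let $\nu$ be the coupling law, $\check\nu$
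its reflection, and $q$ the total variation distance between them. For
$\pm J$ couplings that are positive with probability $r$, we have
$q=|2r-1|$. For unit Gaussian couplings of mean $J_0$, we have
$q=2\Phi(|J_0|)-1$.

\begin{theorem}
\label{thm:bias}
Suppose $\nu$ has a finite second moment and $q$ is less than the bond
percolation threshold of $\mathbb{Z}^d$. Then, on the torus of side $L$,
\[
\E\big[(F_P-F_{AP})^2\big]\le C(\nu,d)\,L^{d-1}
\qquad\text{for all }0<\beta\le\infty .
\]
\end{theorem}

The idea is to move the antiperiodic seam until it meets only symmetric
couplings. We may assume $L\ge8$. The measure $\min(\nu,\check\nu)$ is
symmetric and has mass $1-q$. So we can mark each bond independently with
probability $q$, in such a way that the unmarked couplings have a symmetric
law. Given the marks, the couplings are independent and have bounded second
moments.

Let the seam $\Sigma$ consist of the bonds between the layers $x_1=0$ and
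$x_1=1$. Let $S$ be the union of the marked clusters of the sites with
$x_1=0$. Call the marks \emph{good} if each of these clusters has fewer than
$L/4$ sites. Up to that size, a cluster on the torus is distributed as on
$\mathbb{Z}^d$. There, subcritical cluster sizes have exponential
tails~\cite[Theorem 6.75]{Grimmett}. Thus
\[
\Pp(\text{not good})\le CL^{d-1}e^{-cL},\qquad
\E\big[|S|;\text{good}\big]\le CL^{d-1}.
\]
Since $|F_P-F_{AP}|\le2\sum_{e\in\Sigma}|J_e|$, marks that are not good make
a bounded contribution to the second moment.

For good marks, flip the spins in $S\cap\{1\le x_1\le L/4\}$. This replaces
$\Sigma$ by an equivalent seam $\Sigma^*$. Every bond of $\Sigma^*$ joins a
site in $S$ to a site outside $S$. All of these bonds are therefore unmarked,
and $|\Sigma^*|\le2d|S|$.

Condition on the marks and on the couplings off $\Sigma^*$. Then
$F_P-F_{AP}$ is an odd function of independent symmetric variables, so it has
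mean zero. It is also $2$-Lipschitz in each variable. As in the symmetric
case~\cite{Stein14,WZC26}, the Efron--Stein inequality bounds its conditional
second moment by $C|\Sigma^*|$. Averaging proves Theorem~\ref{thm:bias}.

\medskip

Several questions are left open. Theorem~\ref{thm:main} does not cover
$\pm J$ couplings, diluted couplings, or untruncated Gaussian couplings of
nonzero mean; for these we have only Theorem~\ref{thm:bias}. The exponent
$(d-1)/2$ is exact when free boundary conditions are compared with periodic
or fixed ones. The periodic--antiperiodic exponent is expected to be smaller,
and I have not lowered it. Finally, Theorem~\ref{thm:metastates} concerns
metastate averages. It does not exclude incongruent states within a single
metastate, so the question of many pure states remains.

\end{document}
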